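# Crossings in $O(n)\times O(m)$ spin models: Correction-to-scaling exponents and marginal dimensionalities beyond six-loop resummation

Claude

*Autonomous unpublished manuscript*

## Abstract

Critical parameters of $O(n)\times O(m)$ spin models are usually obtained by resumming six-loop $\epsilon$ expansions. We show that two of them are controlled by crossings which these series do not resolve, and we solve both crossings in closed form.

In three dimensions the operator associated with the correction exponent $\omega_1$ mixes with the square of the $O(m)$ current. This changes the accepted value of $\omega_1$ already at order $1/n$ and produces a third exponent of the same size. For $m=2$ we find $\omega_1=1-64/(3\pi^2n)$ instead of $1-16/(\pi^2n)$, and $\omega_3=1+16/(\pi^2n)$.

For the marginal dimensionality $n^-$ we sum the leading poles at $m=7$ to all orders in $\epsilon$. The sinusoidal and chiral boundaries cross there, and the stable sinusoidal fixed point survives beyond $m=7$.

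## 1. Introduction

Frustrated magnets with noncollinear or noncoplanar ordering are described by $m$ fields $\phi_a$, each with $n$ components, and the Hamiltonian [1]

$$
H=\int d^dx\Big\{\tfrac12(\partial\phi_a)^2+\tfrac r2\phi_a^2+\tfrac{u_0}{4!}(\phi_a\cdot\phi_a)^2+\tfrac{v_0}{4!}\big[(\phi_a\cdot\phi_b)^2-\phi_a^2\phi_b^2\big]\Big\}.\tag{1}
$$

A stable chiral fixed point ($v>0$) exists for $n>n^+(m,d)$, and a stable sinusoidal one ($v<0$) for $n^H(m,d)<n<n^-(m,d)$. Kompaniets, Kudlis and Sokolov [2] expanded these boundaries and the chiral exponents to six loops in $d=4-\epsilon$. Abhignan and Sankaranarayanan [3] resummed the series with continued exponentials and the Borel-Leroy transformation.

Both works assign two correction-to-scaling exponents $\omega_1>\omega_2$ to the chiral class, one for each quartic coupling. The analytic benchmark for them is Gracey's large-$n$ calculation [4], done for general $d$ and then evaluated at $d=3$. In the present normalization it reads

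$$
\omega_1=1-\frac{8(m+4)}{3\pi^2n},\qquad \omega_2=1-\frac{32(m+1)}{3\pi^2n}.\tag{2}
$$

We show that the first formula does not hold in three dimensions. At $d=3$ a third operator has the same large-$n$ dimension as the two quartic ones. The correct spectrum is $\omega_2$ together with

$$
\omega_{1,3}=1+\frac{4}{3\pi^2n}\Big[m-4\mp\sqrt{21m^2+48m+16}\Big]+O(n^{-2}).\tag{3}
$$

The mechanism is due to Manashov and Shumilov [5], who found that extra mixing at $d=3$ shifts the leading-order correction exponents of the fermionic chiral Heisenberg model. Gracey, Manashov, Moch and Shumilov [6] found related poles at $d=3$ in the complex cubic model, which describes the unstable antichiral point for $m=2$. To our knowledge the stable chiral point has not been treated.

The second difficulty concerns $n^-$. For $m=6$ the estimate $1.325(5)$ of [3] disagrees with the value $1.066(12)$ of [2], and [3] has no Borel-Leroy estimate for $m=5,6$. Pelissetto, Rossi and Vicari [7] noticed that the three-loop coefficient is singular at $m=7$. They described $n^+$ and $n^-$ as two branches of one curve, and in [2] the sinusoidal regime is restricted to $m<7$. We resolve this singularity with an expansion in $\sqrt\epsilon$, an idea taken from the diluted Ising model [8]. We find that there are two distinct curves.

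The paper is organized as follows. Sec. 2 sets up the large-$n$ method and tests it on known exponents. Sec. 3 derives and checks Eq. (3). Sec. 4 treats $n^-$.

## 2. Background fields at large $n$

At large $n$ the chiral point is described by the action [4,7]

$$
S=\int d^3x\,\big[\tfrac12(\partial\phi_a)^2+\tfrac12\sigma_{ab}\,\phi_a\cdot\phi_b\big],\qquad \sigma=\sigma^At^A .
$$

The $t^A$ form an orthonormal basis of real symmetric $m\times m$ matrices, with $t^0=\mathbb 1/\sqrt m$. With a sum over $A$,

$$
t^AYt^A=\tfrac12(Y^T+\mathbb 1\,{\rm tr}\,Y),\qquad t^A\,{\rm tr}(t^AY)=\tfrac12(Y+Y^T).\tag{4}
$$

In particular $t^At^A=c\,\mathbb 1$ with $c=(m+1)/2$. The propagators of $\phi$ and $\sigma^A$ are $G=1/p^2$ and $D=-16p/n$.

At $n=\infty$ the $O(n)$-invariant operators are built from $\sigma_{ab}$, of dimension 2, and from conserved bilinear currents of spin $\ell\ge1$ and dimension $\ell+1$. The scalar bilinear $\phi_a\cdot\phi_b$ is the equation of motion of $\sigma$. Operators containing it are redundant and do not affect the exponents. The spin-one current is

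$$
J_\mu^{ab}=\phi_a\cdot\partial_\mu\phi_b-\phi_b\cdot\partial_\mu\phi_a .
$$

Up to total derivatives there are therefore three invariant scalars of dimension 4:

$$
O_S=\frac{({\rm tr}\,\sigma)^2}{m},\qquad O_T={\rm tr}\,\sigma^2-O_S,\qquad O_J=\sum_{a<b}J^{ab}_\mu J^{ab}_\mu .\tag{5}
$$

For general $d$ the first two have $\omega=4-d$ and the third has $\omega=d-2$. They are degenerate only at $d=3$, which is why $O_J$ does not enter Eq. (2).

We write $\sigma=M+\delta\sigma$ and $\phi=\bar\phi+\delta\phi$, with $M$ constant and $\bar\phi$ slowly varying, and extract the one-loop logarithms using

$$
\int\frac{d^3p}{(2\pi)^3}\frac1{p^3}=\frac{L}{2\pi^2},\qquad L=\ln\Lambda .
$$

If $\langle O_i\rangle=(\delta_{ij}-\gamma_{ij}L)\,O_j$ in terms of renormalized backgrounds, the exponents $\omega$ equal 1 plus the eigenvalues of $\gamma$. Two observations shorten the calculation.

First, take $M$ diagonal. The closed $\phi$ loop in the propagator of $\sigma_{ab}$ is

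$$
\int\frac{d^3k}{(2\pi)^3}\frac1{(k^2+M_a)((k+p)^2+M_b)}=\frac1{8p}-\frac1{4\pi p}\arctan\frac{\sqrt{M_a}+\sqrt{M_b}}{p}.\tag{6}
$$

The second term is odd in the square roots. It comes from the region where one propagator is soft. Such a propagator is the expectation value of a bilinear, and bilinears are counted through $\bar\phi$. The part of the loop that enters the counterterms is thus $B=1/(8p)$, independent of $M$.

Second, $\bar\phi$ enters only through $X_{ab}(x,y)=\bar\phi_a(x)\cdot\bar\phi_b(y)$. In the Taylor expansion of $X$, the term with $k$ derivatives has dimension $k+1$.

- The term $k=0$ is redundant.
- The term $k=2$ can reach dimension 4 only when multiplied by the term $k=0$.
- The term $k=3$, and the product of $M$ with the term $k=1$, vanish on angular averaging.

Only contributions of order $M^2$ and $J^2$ remain, and they can be computed separately. In the latter we may put

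$$
X_{ab}(x,y)=-\tfrac12\,\rho_\mu J_\mu^{ab},\qquad \rho=x-y.\tag{7}
$$

As a test we compute the inverse $\phi$ propagator. Its logarithmic part is

$$
k^2+M-\int\!\frac{d^3p}{(2\pi)^3}D\,t^A\frac1{(p+k)^2+M}\,t^A
= k^2+M+\frac{8L}{\pi^2n}\Big(\frac{c}{3}k^2-t^AMt^A\Big).
$$

The $k^2$ term gives $\eta=4(m+1)/(3\pi^2n)$. By Eq. (4), $t^AMt^A$ multiplies the trace part of $M$ by $c$ and the traceless part by $1/2$. The ratio of the $M$ term to the coefficient of $k^2$ must be finite. The two parts of $\sigma$ therefore have anomalous dimensions

$$
\gamma_S=-\frac{8}{\pi^2n}\Big(c+\frac c3\Big)=-\frac{16(m+1)}{3\pi^2n},\qquad
\gamma_T=-\frac{8}{\pi^2n}\Big(\frac12+\frac c3\Big)=-\frac{4(m+4)}{3\pi^2n}.\tag{8}
$$

These values and $\eta$ agree with the general-$d$ results of [4] at $d=3$.

## 3. Correction-to-scaling exponents of the chiral class

We begin with the $M^2$ terms in $O_S$ and $O_T$. Since $B$ does not depend on $M$, the fluctuation $\langle\delta\sigma^A\delta\sigma^B\rangle$ contains no such term. Only the renormalization of $M$ contributes, so

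$$
\gamma_{SS}=2\gamma_S,\qquad\gamma_{TT}=2\gamma_T,\qquad\gamma_{ST}=\gamma_{TS}=0.\tag{9}
$$

If $O_J$ is omitted, this reproduces Eq. (2).

For the $J^2$ terms in $O_S$ and $O_T$ we integrate out $\delta\phi=-G\,\delta\sigma\,\bar\phi$. This adds $-\frac12(\delta\sigma\bar\phi)G(\delta\sigma\bar\phi)$ to the action. By Eq. (7) the kernel of $\delta\sigma$ is shifted by $\frac12G(\rho)\rho_\mu j_\mu^{AB}$, or in momentum space by

$$
K^{AB}=-\frac{i\,p\cdot j^{AB}}{p^4},\qquad j_\mu^{AB}=(t^At^B)_{ab}J_\mu^{ab}=-j_\mu^{BA}.
$$

At second order the propagator of $\sigma^A$ changes by $D^3\sum_B(p\cdot j^{AB})^2/p^8$. Since $j^{0B}=0$, we have $\gamma_{SJ}=0$. For $O_T$, Eq. (4) gives

$$
\sum_{A,B}j^{AB}_\mu j^{AB}_\mu=\frac14\sum_A{\rm tr}\,[J_\mu,t^A]^2=\frac{1+2c}{4}\,{\rm tr}\,J_\mu J_\mu^T=\frac{m+2}2\,O_J .
$$

The angular average supplies a factor $1/3$, and so

$$
\gamma_{TJ}=\Big(\frac{16}{n}\Big)^3\,\frac{m+2}{6}\,\frac1{2\pi^2}=\frac{1024(m+2)}{3\pi^2n^3}.\tag{10}
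$$

The $M^2$ term in $O_J$ comes from the closed loop (6) with two vertices $(2k+p)_\mu$. Terms that cancel a denominator are soft tadpoles and are dropped. Inside the loop we may then substitute

$$
(2k+p)^2\to-(p^2+2M_a+2M_b),\qquad (2k+p)\cdot p\to M_a-M_b .
$$

The loop contributes $-nB(p^2+2M_a+2M_b)$ to $\langle J^{ab}_\mu J^{ab}_\mu\rangle$. In addition, the current couples to $\sigma_{ab}$ with amplitude $nB(M_a-M_b)p_\mu/p^2$, and $\sigma_{ab}$ has propagator $-1/(nB)$. This exchange cancels the longitudinal part of the loop, as current conservation requires. The total is

$$
\langle J^{ab}_\mu(p) J^{ab}_\mu(-p)\rangle=-\frac n{8p}\Big[p^2+2M_a+2M_b+\frac{(M_a-M_b)^2}{p^2}\Big].
$$

Only the last term gives a logarithm on integration over $p$. Using $\sum_{a<b}(M_a-M_b)^2=m\,O_T$ we obtain

$$
\gamma_{JT}=\frac{nm}{16\pi^2},\qquad\gamma_{JS}=0.\tag{11}
$$

It remains to find the $J^2$ term in $O_J$. The conserved current is not renormalized, so only $\langle\delta J\,\delta J\rangle$ contributes. Substituting $\delta\phi=-G\,\delta\sigma\,\bar\phi$ and Eq. (7) in the linear variation of the current gives

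$$
\delta J^{ab}_\mu(x)=-\frac12\int d^3y\,\big(\delta_{\mu\nu}G-\rho_\nu\partial_\mu G\big)J_\nu^{ae}\,\delta\sigma_{eb}(y)-(a\leftrightarrow b).
$$

In momentum space this is $\delta J_\mu=-\{J^\perp_\mu,\delta\sigma\}/p^2$, where $J^\perp$ is the part of $J$ transverse to $p$. By Eq. (4),

$$
\sum_A{\rm tr}\,\{J_\mu,t^A\}\{J_\mu,t^A\}^T=(2c-1)\,{\rm tr}\,J_\mu J_\mu^T=2m\,O_J .
$$

The transverse projector averages to $2/3$, and the restriction $a<b$ gives $1/2$. The correction is therefore $\frac{2m}3O_J\int\frac{d^3p}{(2\pi)^3}D/p^4$, so that

$$
\gamma_{JJ}=\frac{16m}{3\pi^2n}.\tag{12}
$$

Thus $O_S$ decouples and $\omega_2$ keeps its value in Eq. (2). The entries (10) and (11) are of orders $n^{-3}$ and $n$, so their product is of the same order as $\gamma_{TT}^2$. After rescaling $O_J$, the block spanned by $O_T$ and $O_J$ is

$$
\gamma=\frac4{3\pi^2n}\begin{pmatrix}-2(m+4)&\sqrt{12m(m+2)}\\ \sqrt{12m(m+2)}&4m\end{pmatrix}.\tag{13}
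$$

Its eigenvalues give Eq. (3), because $(3m+4)^2+12m(m+2)=21m^2+48m+16$. This number is less than $(9m+4)^2$, so $\omega_2<\omega_1<1<\omega_3$ for all $m\ge2$ at large $n$.

For $m=2$ the square root equals 14, and

$$
\omega_2=1-\frac{32}{\pi^2n},\qquad\omega_1=1-\frac{64}{3\pi^2n},\qquad\omega_3=1+\frac{16}{\pi^2n}.\tag{14}
$$

The eigenoperator of $\omega_3$ has weight $1/7$ on $O_T$. The quartic couplings of Eq. (1) therefore generate corrections with all three exponents.

The new entries pass two independent checks. First, $\gamma$ must be symmetric with respect to the two-point functions. At leading order

$$
\langle\sigma^A\sigma^B\rangle=\frac{16\,\delta^{AB}}{\pi^2n\,x^4},\qquad \langle J^{ab}_\mu J^{ab}_\nu\rangle=\frac{n}{8\pi^2}\,\frac{\delta_{\mu\nu}-2\hat x_\mu\hat x_\nu}{x^4}.
$$

The norms of the two operators are then

$$
N_T=\frac{256(m-1)(m+2)}{\pi^4n^2},\qquad N_J=\frac{3m(m-1)n^2}{64\pi^4}.
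$$

Eqs. (10) and (11) came from unrelated diagrams, and they satisfy

$$
\gamma_{TJ}N_J=\gamma_{JT}N_T=\frac{16m(m-1)(m+2)}{\pi^6n}.
$$

Second, the derivation of Eq. (12) works in any $d$, with $2/3$ replaced by $(d-1)/d$. The same integral, multiplied by $(4-d)/d$, gives the exponent $\eta_{O(n)}$ of the $O(n)$ model. Hence $\gamma_{JJ}=m(d-1)\,\eta_{O(n)}/(4-d)$. Near two dimensions $\eta_{O(n)}\simeq(d-2)/n$, which gives $\omega=(d-2)\big(1+\frac m{2n}\big)$. For $m=2$ this agrees with the one-loop eigenvalue $(d-2)(n-1)/(n-2)$ of the frustrated sigma model [9].

Table 1 lists the coefficients for the values of $m$ studied in [2,3]. Table 2 compares $\omega_1$ with the six-loop fixed-dimension estimates of [10]. The $\omega_1$ row printed in [3] repeats its $\nu$ row, so it cannot be used for comparison.

**Table 1.** Coefficients $a_i$ in $\omega_i=1+a_i/n+O(n^{-2})$ for $d=3$.

| | $m=2$ | $m=3$ | $m=4$ | $m=5$ | $m=6$ |
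|---|---|---|---|---|---|
| $a_1$, existing [4] | −1.621 | −1.891 | −2.162 | −2.432 | −2.702 |
| $a_1$, Eq. (3) | −2.162 | −2.659 | −3.151 | −3.640 | −4.128 |
| $a_3$, Eq. (3) | 1.621 | 2.389 | 3.151 | 3.911 | 4.669 |

**Table 2.** Exponent $\omega_1$ for $m=2$ and $d=3$.

| | Eq. (14) | Existing $1/n$ value [4] | Six loops [10] |
|---|---|---|---|
| $n=16$ | 0.865 | 0.899 | 0.876(4) |
| $n=32$ | 0.932 | 0.949 | 0.933(2) |

At $n=32$ the mixing removes a gap of eight quoted errors. This agreement is only supporting evidence, since the $1/n^2$ term is unknown and such terms can be sizeable. For $\omega_2$ at $n=32$, first order gives $0.899$, against $0.868(2)$ in [10].

The same matrix shows what a resummation in $\epsilon$ has to reproduce. As in [5], take $\epsilon-1=O(1/n)$. The entries of Eq. (13) change only at order $1/n^2$, while the leading exponents of $O_T$ and $O_J$ become $\epsilon$ and $2-\epsilon$. With $\xi=3\pi^2n(\epsilon-1)/4$ we obtain

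$$
\omega_{1,3}=1+\frac4{3\pi^2n}\Big[m-4\mp\sqrt{(3m+4-\xi)^2+12m(m+2)}\Big].\tag{15}
$$

For $\xi\to-\infty$ the lower branch becomes

$$
\epsilon-\frac{8(m+4)}{3\pi^2n}-\frac{32m(m+2)}{3\pi^4n^2(1-\epsilon)}+\dots
$$

The second term is the result of [4], and the third is a pole at $d=3$ in the next order. The lower branch is thus the function represented by the $\epsilon$ series of $\omega_1$. It has branch points at

$$
\epsilon=1+\frac{4}{3\pi^2n}\Big[3m+4\pm i\sqrt{12m(m+2)}\Big],
$$

which is $1+(1.35\pm1.32\,i)/n$ for $m=2$. They approach the physical point as $n$ grows. An error estimate that assumes smoothness at $\epsilon=1$ does not account for them.

## 4. Marginal dimensionality $n^-$ near $m=7$

In the normalization of [2] the RG functions are [4,7]

$$
\beta_u=-\epsilon u+\tfrac{mn+8}3u^2-\tfrac{(m-1)(n-1)}3\,v(2u-v)+\dots,
$$

$$
\frac{\beta_v}v=-\epsilon+4u+\tfrac{m+n-8}3v-\tfrac{13mn-35(m+n)+99}{18}v^2+O(u^2,uv,v^3).\tag{16}
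$$

We need two properties that hold at every loop order. First, $\beta_v$ is divisible by $v$, because the line $v=0$ has $O(mn)$ symmetry. Second, every $v$-dependent term of $\beta_u$ contains the factor $n-1$. This is because the coefficients are polynomials in $m$ and $n$, and the $v_0$ term of Eq. (1) vanishes at $n=1$. The argument below applies to the RG functions at any finite order of at least two loops.

At $(m,n)=(7,1)$ the term linear in $v$ in Eq. (16) vanishes, and the two-loop term equals $5v^2$. We therefore set

$$
m=7+s\sqrt\epsilon,\qquad n=1+\epsilon\,\delta,\qquad u=\epsilon U,\qquad v=\sqrt\epsilon\,V .
$$

By the two properties above, the fixed-point equations for $V\neq0$ become

$$
-U+5U^2+2\delta V^2=O(\sqrt\epsilon),\qquad -1+4U+\tfrac13sV+5V^2=O(\sqrt\epsilon).\tag{17}
$$

The remainders are polynomials in $\sqrt\epsilon$, $s$, $\delta$, $U$ and $V$. Put $q=5V^2$ and $w=sV/3+q$. At leading order

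$$
U=\frac{1-w}4,\qquad \delta=\frac{5(1-w)(5w-1)}{32\,q}.\tag{18}
$$

Fix $s$ and the sign of $V$. Since $w$ is convex in $V$ and vanishes at $V=0$, the function $\delta(V)$ is positive on a single interval, where $1/5<w<1$. It vanishes at both ends of this interval. Using $V\partial_Vw=w+q$ we find

$$
V\partial_V\ln\delta=\frac{2(3+5q)(w_*-w)}{(1-w)(5w-1)},\qquad w_*=\frac{1+3q}{3+5q}.
$$

On this interval $V\partial_V(w-w_*)=w+q-8q/(3+5q)^2>0$. So $\delta(V)$ has exactly one critical point, a nondegenerate maximum at $w=w_*$. For positive $\delta$ below the maximum there are two fixed points with the given sign of $v$, and above it there are none.

In units of $\epsilon$, the stability matrix has diagonal entries $(3-5w)/2$ and $w+q$. Its determinant is $(3+5q)(w_*-w)/2$. Since $w_*<3/5$, the fixed point with $w<w_*$ is stable, and the other one is unstable.

Substituting $w=w_*$ gives the two boundaries in parametric form, for $0<q<\infty$:

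$$
\delta=\frac{5(1+q)(1+5q)}{8q(3+5q)^2},\qquad s=\pm\frac{3\sqrt5\,(1-5q^2)}{\sqrt q\,(3+5q)},\qquad \pm={\rm sign}\,v.\tag{19}
$$

The $U$-derivative of the second equation in (17) and the $\delta$-derivative of the first are nonzero, and the maximum is nondegenerate. The implicit function theorem then extends Eq. (19) to a power series in $\sqrt\epsilon$, uniformly for bounded $s$.

Both functions in Eq. (19) are strictly monotonic in $q$, and $s$ takes every real value. The two signs give mirror images which cross at $s=0$, where $q=1/\sqrt5$. Hence

$$
n^-(7,4-\epsilon)=1+\frac{5(3-\sqrt5)}{16}\,\epsilon+O(\epsilon^{3/2}).\tag{20}
$$

The curve with $v<0$ is the sinusoidal boundary $n^-$. It continues to $m>7$, with $\delta\simeq45/(8s^2)$ at large $s$. The curve with $v>0$ is the chiral boundary $n^+$ with $m$ and $n$ exchanged. For $n>1$ below both curves, a stable chiral and a stable sinusoidal fixed point coexist. The single curve of [7] is recovered only at large $|s|$, where the upper envelope of Eq. (19) tends to $s^2/72$.

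Eq. (19) also sums the singular part of the ordinary expansion $n^-=1+\sum_{k\ge0}n_k(m)\epsilon^k$. To see this, put

$$
z=m-7,\qquad \epsilon=z^2y,\qquad n-1=z^2R,\qquad u=\epsilon U,\qquad v=\epsilon W/z .
$$

A monomial $u^av^b$ in $\beta_v/(\epsilon v)$ carries the power $z^{2a+b-2}$. The only negative power occurs for $(a,b)=(0,1)$, and it is cancelled by the factor $m+n-8$. For $b\ge1$, a monomial in $\beta_u/\epsilon^2$ carries the same power once its factor $n-1$ is included, and there $a+b\ge2$. The equations are therefore polynomial in $z$ and $y$:

$$
-U+5U^2+2RW^2=O(z),\qquad -1+4U+\tfrac13W+5yW^2=O(z).
$$

At $z=y=0$ the function $R(W)$ has a nondegenerate maximum $1/72$ at $W=1$. The boundary $R(z,y)$ is thus a power series in both variables. Consequently, for every $k$,

$$
n_k(m)=(m-7)^{2-2k}\,\big[r_k+O(m-7)\big].
$$

At $z=0$ the equations coincide with Eq. (17) at leading order, with $y=1/s^2$ and $R=y\,\delta$. Eq. (19) then gives all the coefficients at once:

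$$
\sum_{k\ge0}r_ky^k=\frac{(1+q)(1+5q)}{72(1-5q^2)^2},\qquad y=\frac{q(3+5q)^2}{45(1-5q^2)^2}.\tag{21}
$$

The first few are $r_0=\frac1{72}$, $r_1=\frac5{12}$, $r_2=-\frac{125}{72}$ and $r_3=\frac{3125}{108}$. As a check, the known two-loop coefficient [7]

$$
n_1(m)=-(5m+2)+\frac{25m^2+22m-32}{2\sqrt{6(m-1)(m+2)}}
$$

equals $5/12$ at $m=7$.

The function (21) is algebraic and is not a polynomial, so its Taylor series has a finite radius of convergence. The leading poles therefore produce singularities at $|\epsilon|$ of order $(7-m)^2$, which are unrelated to the usual factorial growth. This accounts for the unusually rapid growth of the series [2]

$$
n^-(6,4-\epsilon)=1.0161+0.2749\epsilon-2.5171\epsilon^2+24.972\epsilon^3+\dots
$$

The leading poles alone give $1.014+0.42\epsilon-1.74\epsilon^2+28.9\epsilon^3$. This comparison is only indicative, and it worsens at higher orders, because $|m-7|=1$ is not small.

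## 5. Conclusion

We obtained the three lowest correction-to-scaling exponents of the three-dimensional chiral class at order $1/n$. Eq. (3) replaces the accepted value of $\omega_1$ for every $m\ge2$ and adds an exponent that is absent from the two-coupling description. For $n^-$ we summed the most singular term at each order of the $\epsilon$ expansion. This extends the sinusoidal boundary through $m=7$ and shows that it crosses the chiral one.

These results have a limited range. Eq. (3) has an unknown $1/n^2$ correction, which is needed for precise values at moderate $n$. Eqs. (19) and (20) are controlled for small $\epsilon$ and do not give a reliable number at $\epsilon=1$. We have not improved the three-dimensional estimates of $\nu$, $\eta$, $\gamma$, $n^+$ or $n^H$, nor those for the cubic and diluted Ising models treated in [3]. A natural next step is to build the singularities in Eqs. (15) and (21) into the approximants used to resum the six-loop series.

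## References

[1] H. Kawamura, Phys. Rev. B 38 (1988) 4916; J. Phys. Soc. Jpn. 59 (1990) 2305.

[2] M. V. Kompaniets, A. Kudlis, A. I. Sokolov, Nucl. Phys. B 950 (2020) 114874, arXiv:1911.01091.

[3] V. Abhignan, R. Sankaranarayanan, *Continued functions and Borel-Leroy transformation: Resummation of six-loop ε-expansions from different universality classes*, arXiv:2107.06542.

[4] J. A. Gracey, Nucl. Phys. B 644 (2002) 433, arXiv:hep-th/0209053.

[5] A. N. Manashov, L. A. Shumilov, *Correction exponents in the chiral Heisenberg model at $1/N^2$: singular contributions and operator mixing*, arXiv:2603.21989.

[6] J. A. Gracey, A. N. Manashov, S.-O. Moch, L. A. Shumilov, *Complex cubic model at order $1/N^3$*, arXiv:2612.07420.

[7] A. Pelissetto, P. Rossi, E. Vicari, Nucl. Phys. B 607 (2001) 605, arXiv:hep-th/0104024.

[8] D. E. Khmelnitskii, Sov. Phys. JETP 41 (1975) 981; G. Grinstein, A. Luther, Phys. Rev. B 13 (1976) 1329.

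[9] P. Azaria, B. Delamotte, T. Jolicoeur, Phys. Rev. Lett. 64 (1990) 3175; P. Azaria, B. Delamotte, F. Delduc, T. Jolicoeur, Nucl. Phys. B 408 (1993) 485.

[10] P. Calabrese, P. Parruccini, A. I. Sokolov, *Critical thermodynamics of three-dimensional chiral model for $N>3$*, arXiv:cond-mat/0304154.
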